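\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\tower}{\mathrm{Tower}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Name}{\mathrm{Name}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for graph definitions\\ with no quantifier alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q_0(n)$ be the least quantifier depth of a first order sentence that has
no quantifier alternation and defines some $n$-vertex graph up to isomorphism.
Pikhurko, Spencer, and Verbitsky placed $q_0(n)$ between
$\log^*n-\log^*\log^*n-O(1)$ and $\log^*n+22$. We close this gap by showing
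that, for all large $n$,
$$
\log^*n-\log^*\log^*n\le q_0(n)\le\log^*n-\log^*\log^*n+2,
$$
and that both bounds are attained infinitely often. More precisely, $q_0(n)$
passes from $k$ to $k+1$ when the $k$-fold binary logarithm of $n$ is
$k-2+\log_2\log_23+o(1)$. The upper bound comes from graphs in which all but
the last two quantified vertices serve a second time, as coordinates for the
last one.
\end{abstract}

\section{Introduction}

How large can a graph be if a shallow first order sentence describes it
completely? We consider sentences about finite graphs in which the variables
range over vertices and the only relations are equality and adjacency~$\sim$.
A sentence \emph{defines} a graph $G$ if, up to isomorphism, $G$ is the only
graph satisfying it. The \emph{depth} of a formula is the length of its longest
chain of nested quantifiers. A formula is \emph{$0$-alternating} if only atomic
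subformulas are negated in it and no such chain contains both $\exists$
and~$\forall$.

Let $D(G)$ and $D_0(G)$ be the least depths of a sentence and of a
$0$-alternating sentence defining $G$. Listing the vertices one by one shows
that $D(G)\le D_0(G)\le v(G)+1$, where $v(G)$ is the order of $G$. The best
case is measured by the \emph{succinctness functions}
$$
q(n)=\min\{D(G):v(G)=n\},\qquad q_0(n)=\min\{D_0(G):v(G)=n\}.
$$
All our logarithms are binary. Put $\tower(0,x)=x$,
$\tower(i+1,x)=2^{\tower(i,x)}$, and $\tower(i)=\tower(i,1)$. Then $\log^*n$ is
the least $i\ge0$ with $n\le\tower(i)$.

These functions were introduced by Pikhurko, Spencer, and
Verbitsky~\cite{PSV06}. They showed that no recursive function bounds $n$ in
terms of $q(n)$, whereas $q^*(n)=\max_{i\le n}q(i)$ lies between
$\log^*n-\log^*\log^*n-O(1)$ and $\log^*n+O(1)$. In~\cite{PSV07} they used
graphs with a shallow modular decomposition for the upper bound in
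\begin{equation}\label{eq:old}
\log^*n-\log^*\log^*n-2\le q_0(n)\le\log^*n+22.
\end{equation}
(The preprint version has $-1$ in place of $-2$.) See~\cite{PV} for a survey.
To our knowledge, the unbounded gap in~\eqref{eq:old} has not been narrowed
since, and neither has the gap for $q^*(n)$. We show that the lower bound has
the right form, and we find the optimal additive constants.

\begin{theorem}\label{th:main}
Every $n\ge1$ satisfies
\begin{equation}\label{eq:all}
\log^*n-\log^*\log^*n\le q_0(n)\le\log^*n+5,
\end{equation}
and every sufficiently large $n$ satisfies
\begin{equation}\label{eq:large}
q_0(n)\le\log^*n-\log^*\log^*n+2.
\end{equation}
The lower bound in~\eqref{eq:all} and the bound~\eqref{eq:large} are each
attained for infinitely many~$n$.
\end{theorem}

Behind this is a much finer statement. Throughout the paper,
$$
\gamma=2-\log\log3=1.3355\ldots\qquad\mbox{and}\qquad\eps_k=2^{-k/4}.
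$$

\begin{theorem}\label{th:threshold}
The following holds for all sufficiently large $k$.
\begin{enumerate}
\item If $n\le\tower(k,k-\gamma-\eps_k)$, then $q_0(n)\le k$.
\item If $n\ge\tower(k,k-\gamma+\eps_k)$, then $q_0(n)>k$.
\end{enumerate}
\end{theorem}

Thus $q_0(n)$ is determined exactly for every large $n$ outside the windows
between these two thresholds. Inside the $k$-th window it is $k$ or $k+1$, and
we do not decide which.

The same construction counts the classes into which sentences of depth $k$
divide all finite graphs. It was known that there are at most
$\tower(k+\log^*k+2)$ of them, see~\cite[Section~2.2]{PV} and~\cite{Spencer}.

\begin{theorem}\label{th:count}
The number of these classes, and the number of non-isomorphic graphs $G$ with
$D_0(G)\le k$, both have the form $\tower(k+1,k-\gamma+o(1))$.
\end{theorem}

There are some immediate consequences. Since Part~1 of
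Theorem~\ref{th:threshold} covers all smaller orders, \eqref{eq:large} holds
for $q^*(n)$ too. Hence $q^*(n)=\log^*n-\log^*\log^*n+O(1)$. The same formula
holds for the digraph version of $q_0(n)$, because in~\cite{PSV07} the lower
bound is proved for digraphs and upper bounds are shown to carry over to them.
Finally, our proofs show that Theorems~\ref{th:main} and~\ref{th:threshold}
remain true if $\forall$ is allowed in the scope of $\exists$, but not
conversely. This is the function $q_{1/2}(n)$ of~\cite{PSV07}.

Our graphs consist mostly of layers, each being the power set of the next one,
as in the padding construction described in~\cite{PV}. One quantifier per layer
gives only $\log^*n+O(1)$. To gain $\log^*\log^*n$, we identify a vertex of the
last layer by its adjacencies to the vertices already chosen in the other
layers. This lets the last layer have exponentially many vertices for free. To
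gain the one further exponential needed for Theorem~\ref{th:threshold}, we
attach a binary tree to which no vertex can be added without violating a local
rule. This device adapts the idea of Tait's counterexample to the
\L o\'s--Tarski theorem for finite structures~\cite{Tait}; see
also~\cite[Section~3]{CF}. The lower bound refines the counting
in~\cite{Spencer} and the small model argument in~\cite{PSV07}.

\section{Definitions}\label{s:def}

Graphs are finite, simple, and non-empty. We write $[m,n]=\{m,\dots,n\}$. The
\emph{trace} of a vertex on a set $U$ is the set of its neighbors in $U$. A set
$S$ is also viewed as its indicator function, so $S(u)\in\{0,1\}$. Let
$x\sim^1y$ stand for $x\sim y$, and $x\sim^0y$ for its negation. For a tuple
$\bar z=(z_i)_{i\in I}$ and $c\subseteq I$, put
$$
\Adj_c(x,\bar z)=\bigwedge_{i\in I}x\sim^{c(i)}z_i.
$$

A formula is \emph{existential} if it is built from atomic formulas and their
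negations by $\wedge$, $\vee$, and $\exists$. We write $G\approx_kH$ if $G$ and
$H$ satisfy the same existential sentences of depth at most $k$. Up to
equivalence, there are finitely many such sentences. Take those true on $G$ and
the negations of the others. Their conjunction can be written as a
$0$-alternating sentence of depth at most $k$. Therefore
\begin{equation}\label{eq:criterion}
D_0(G)\le k\quad\mbox{provided that $G\approx_kH$ implies $G\cong H$.}
\end{equation}

The \emph{atomic type} of a tuple of vertices records the equalities and
adjacencies between its entries. Given $k$ and $0\le j\le k$, the
\emph{(Ehrenfeucht) value} of a $j$-tuple $\bar u$ in a graph is the set of all
formulas of depth at most $k-j$ that it satisfies. We need the following
standard facts, see~\cite[Section~2.2]{PV}. If $j=k$, the value is determined
by the atomic type. If $j<k$, it is determined by the set of values of the
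\emph{extensions} $(\bar u,v)$, where $v$ ranges over all vertices. The classes
counted in Theorem~\ref{th:count} correspond to the values of the empty tuple.

\section{Proof of the Upper Bounds}

\subsection{Preliminaries}

\begin{lemma}\label{lm:one}
Let $G\approx_kH$, and let $\phi(x)$ be an existential formula of depth at most
$k-2$ with at most one solution in $G$. Then $\phi$ has equally many solutions
in $G$ and in $H$.
\end{lemma}

\begin{proof}
Use the sentences $\exists x\,\phi(x)$ and
$\exists x\exists y\,(x\ne y\wedge\phi(x)\wedge\phi(y))$.
\end{proof}

\begin{lemma}\label{lm:names}
Suppose that every vertex $v$ of $G$ is the only solution of an existential
formula $\phi_v(x)$ of depth at most $e$. Then $D_0(G)\le e+2$.
\end{lemma}

\begin{proof}
Let $G\approx_{e+2}H$. By Lemma~\ref{lm:one}, $\phi_v$ has a unique solution
$v'$ in $H$. The sentences
$\exists x\exists y\,(\phi_u(x)\wedge\phi_v(y)\wedge\alpha(x,y))$ with atomic
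$\alpha$ show that $v\mapsto v'$ is an isomorphism onto an induced subgraph of
$H$. The sentence $\exists x\bigwedge_v\exists y\,(\phi_v(y)\wedge x\ne y)$ is
false on $G$, hence on $H$. So this subgraph is all of $H$,
and~\eqref{eq:criterion} applies.
\end{proof}

This already gives the bound that is valid for all $n$.

\begin{proof}[Proof of the upper bound in~\eqref{eq:all}]
For $n\le7$ use $q_0(n)\le n+1$, and let $n\ge8$. Start with a clique
$L_0=\{1,2,3,4\}$. Add a set $L_1$ of five vertices whose traces on $L_0$ are,
in this order, $\{1\}$, $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{2\}$. For $i\ge1$,
let $L_{i+1}$ consist of the non-empty subsets of $L_i$, each adjacent to its
elements. There are no other edges. List the vertices layer by layer, and let
$G$ be induced by the first $n$ of them. By induction $|L_i|>\tower(i+1)$ for
$i\ge1$, so only the layers with $i\le\log^*n-1$ are used.

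Let $\Fr(z_1,\dots,z_4)$ say that $\bar z$ is a clique and that
$\exists y\,\Adj_c(y,\bar z)$ holds for each of the first four sets $c$ above.
The only $4$-clique is $L_0$, and these four sets force $z_i=i$. A vertex of
$L_0\cup L_1$ is determined by its trace $c$ on $L_0$. So it is the only
solution of $\exists\bar z\,(\Fr(\bar z)\wedge\Adj_c(x,\bar z))$, which has
depth~$5$. For $i\ge1$, a vertex $v\in L_{i+1}$ is the only solution of
$$
\phi_v(x)=\bigwedge_{u\in L_{i-1}}\exists y\,(\phi_u(y)\wedge x\ne y)\ \wedge\
\bigwedge_{u\in L_i}\exists y\,(\phi_u(y)\wedge x\sim^{v(u)}y).
$$
Thus depth $i+4$ suffices for $L_i$, and Lemma~\ref{lm:names} gives
$D_0(G)\le\log^*n+5$.
\end{proof}

\subsection{The Construction}

Let $k$ be large, and put
$$
r=\lfloor k/3\rfloor,\qquad I=[4,r+3],\qquad J=[0,2]\cup[k-r,k-1].
$$
Our graph $G=G(k,T,d)$ also depends on a number $d\in[1,6]$ and on a tree $T$
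described below. Its vertex set is the disjoint union of independent sets
called \emph{classes}. These are the singletons $\{p_i\}$ for $i\in I$, the
\emph{layers} $V_0,\dots,V_k$, and the \emph{top classes} $X,Y,Z_0,Z_1$.

\medskip\noindent\textbf{Codes.}
Each class $C$ has a code $c(C)\subseteq I$. For $i\in I$, let
$c(\{p_i\})=I\setminus\{i\}$ and $c(V_i)=\{i,i+1\}\cap I$. The remaining
classes receive distinct $3$-element codes, fixed once for each $k$.

\medskip\noindent\textbf{Layers.}
Let $|V_0|=d$ and $|V_1|=|V_2|=1$. The layer $V_k$ consists of \emph{atoms}.
These are the vectors $a=(a_0,\dots,a_{k-2})\in\{0,1\}^{k-1}$ with at least
four ones in the positions from $I$. Two atoms are \emph{mates} if they differ
only in $a_0$. Let $m$ be the number of pairs of mates. A set of atoms
\emph{splits} a pair if it contains exactly one of its members.

Consider the $3^m$ sets of atoms that, from each pair they split, contain the
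member with $a_0=1$. Group them by the number of pairs split, and let $V_{k-1}$
be a largest group. Then $|V_{k-1}|\ge3^m/(m+1)$. For $j=k-2,\dots,3$, let
$V_j$ be a new copy of the power set of $V_{j+1}$.

\medskip\noindent\textbf{Top classes.}
Fix a bijection between the subsets of $V_3$ and the pairs $(\ell,b)$ with
$0\le\ell<2^{|V_3|-1}$ and $b\in\{0,1\}$. The \emph{label} of a vertex in a top
class is the pair $(\ell,b)$ corresponding to its trace on $V_3$, and $\ell$ is
its \emph{level}.

A \emph{tree} is a finite set $T$ of binary strings that is closed under
prefixes and satisfies $s0\in T\Leftrightarrow s1\in T$. Its \emph{height} $h$
is the largest length of a string in it. We require that
$$
1\le h\le h_0,\qquad\mbox{where }h_0=2^{|V_3|-2}-1.
$$
Let $b(s)$ be the last digit of $s$, or $0$ if $s$ is empty. For each $s\in T$
there are two \emph{nodes}: $\xi_s\in X$ with label $(2|s|,b(s))$, and
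$\eta_s\in Y$ with label $(2|s|+1,b(s))$. For each $\ell\in[0,2h]$ there is a
\emph{link} $\zeta_\ell\in Z_{\ell\bmod2}$ with label $(\ell,0)$. For an atom
$a$, put
$$
\beta_X(a)=a_1,\qquad\beta_Y(a)=a_2,\qquad
\beta_{Z_0}(a)=\beta_{Z_1}(a)=(a_1+a_2)\bmod2.
$$

\noindent\textbf{Edges.}
The following list is complete.
\begin{enumerate}
\item Each vertex of a class $C$ is adjacent to $p_i$ for all $i\in c(C)$. In
particular, $P=\{p_i:i\in I\}$ is a clique.
\item For $j\in J$ and $i\in c(V_j)$, all edges between $V_j$ and $V_i$ are
present.
\item For $3\le j<k$, each vertex of $V_j$ is adjacent to its elements in
$V_{j+1}$.
\item An atom $a$ is adjacent to all of $V_j$, for $0\le j\le k-2$, if $a_j=1$.
It is adjacent to all of a top class $C$ if $\beta_C(a)=1$.
\item Each node and each link has the trace on $V_3$ prescribed by its label.
\item The link $\zeta_\ell$ is adjacent to all nodes of levels $\ell$ and
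$\ell+1$.
\item The nodes $\xi_s$ and $\eta_t$ are adjacent if one of $s,t$ is a prefix
of the other (possibly $s=t$).
\end{enumerate}

\subsection{The Main Lemma}

\begin{lemma}[Main Lemma]\label{lm:main}
If $k$ is sufficiently large, then $D_0(G(k,T,d))\le k$ for all $T$ and $d$ as
above.
\end{lemma}

\begin{proof}
Let $G=G(k,T,d)$ and $G\approx_kH$. By~\eqref{eq:criterion}, it suffices to
prove that $H\cong G$. We identify $H$ with $G$ one part at a time. The letter
$K$ stands for either of the two graphs.

\begin{claim}\label{cl:classes}
Each class $C$ is defined in $G$ by an existential formula $\Cl_C(x)$ of depth
$r+1$ that does not depend on $T$ or $d$. The sets $C^H$ defined by these
formulas in $H$ are non-empty and partition $V(H)$.
\end{claim}

\begin{subproof}
The graph $G-P$ is covered by nine independent sets. Five of them are $V_k$,
$V_0\cup V_1\cup V_2$, $X$, $Y$, and $Z_0\cup Z_1$. The other four arise by
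grouping the layers $V_j$, $3\le j<k$, according to the parity of $j$ and to
whether $j\in J$. A vertex outside $P$ has at most three neighbors in $P$, so a
clique containing it has at most $12$ vertices. Hence $P$ is the only
$r$-clique.

For $\bar z=(z_i)_{i\in I}$, let $\Fr(\bar z)$ say that $\bar z$ is a clique
and that $\exists y\,\Adj_{c(V_i)}(y,\bar z)$ holds for every $i\in I$. A
solution in $G$ has the form $z_i=p_{\pi(i)}$, where the permutation $\pi$
preserves the family of codes of size at most $2$. This family consists of the
edges of a path on $I$ and one of its endpoints. So $\pi$ is the identity. For
$c\subseteq I$, let
$$
\Cl_c(x)=\exists\bar z\,(\Fr(\bar z)\wedge\Adj_c(x,\bar z)).
$$
Then $\Cl_C=\Cl_{c(C)}$ defines $C$ in $G$.

The sentences $\exists x\,\Cl_c(x)$ and
$\exists x\,(\Cl_c(x)\wedge\Cl_{c'}(x))$ have depth $r+2$. Hence $\Cl_c$ has a
solution in $H$ exactly when $c$ is a code, and no vertex of $H$ satisfies two
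of these formulas. As $\Fr$ has a solution in $H$, every vertex satisfies one
of them.
\end{subproof}

We also write $C^G=C$. Call a statement \emph{shallow} if it or its negation is
expressed by an existential sentence of depth at most $7$ with additional unary
predicates for the classes. Substituting the formulas $\Cl_C$ gives depth at
most $r+8\le k$. So shallow statements pass from $G$ to $H$. In particular, all
$C^H$ are independent, and two classes that span all possible edges, or no
edges, in $G$ do the same in $H$. Also, $|C^H|=|C|$ if $|C|\le6$. We may
therefore identify $P,V_0,V_1,V_2$ with their counterparts in $H$.

\begin{claim}\label{cl:atoms}
The set $V_k^H$ can be identified with $V_k$ so that the edges from $V_k^H$ to
$V_0^H,\dots,V_{k-2}^H$ and to the top classes of $H$ are given by Item~4 of
the list above.
\end{claim}

\begin{subproof}
For $j\le k-2$, each atom is adjacent to all or none of $V_j$. This is shallow,
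so each vertex of $V_k^H$ has an adjacency vector in $\{0,1\}^{k-1}$. In $K$,
the vertices of $V_k^K$ with vector $a$ are defined by
$$
\Cl_{V_k}(x)\wedge\bigwedge_{j=0}^{k-2}\exists y\,(\Cl_{V_j}(y)\wedge
y\sim^{a_j}x).
$$
Lemma~\ref{lm:one}, applied for every $a\in\{0,1\}^{k-1}$, gives the
identification. For a top class $C$, the statement that an atom with vector $a$
has adjacency $\beta_C(a)$ to every vertex of $C$ is shallow as well.
\end{subproof}

The formulas $\Cl_C$ are too deep to be applied to the last variables in a
chain of $k$ quantifiers. For those we use earlier variables in place of $P$.
Suppose that $x_i\in V_i^K$ for all $i\in I$. By the list of edges and what we
have proved about $H$, every vertex $w$ of $K$ has the following properties.
\begin{itemize}
\item If $w\in V_j^K$ with $j\in J$, then $\{i\in I:w\sim x_i\}$ is the
$3$-element set $c(V_j)$.
\item If $w$ is an atom, it is adjacent to at least four of these $x_i$.
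\item Otherwise it is adjacent to at most two of them.
\end{itemize}
Accordingly, for $0\le j<k$ we put
$$
\In_j(x)=\begin{cases}
\Adj_{c(V_j)}(x,(x_i)_{i\in I})&\mbox{if }j\in J,\\
\Cl_{V_j}(x)&\mbox{if }j\notin J.
\end{cases}
$$
This formula has depth at most $k-j$. Call an assignment to $x_3,\dots,x_j$
\emph{proper} if $x_l\in V_l^K$ for each $l\in[3,j]$. For $3\le j<k$, the
formula $\In_j$ defines $V_j^K$ under every proper assignment to
$x_3,\dots,x_{j-1}$. It does so for $j\le2$ under every proper assignment to
$x_3,\dots,x_{k-2}$.

For an atom $a$, let
\begin{equation}\label{eq:atom}
\Name_a=\bigwedge_{l=3}^{k-2}x_l\sim^{a_l}x_k\ \wedge\
\bigwedge_{l=0}^2\exists z\,(\In_l(z)\wedge z\sim^{a_l}x_k).
\end{equation}
Under a proper assignment to $x_3,\dots,x_{k-2}$, the first conjunction forces
$x_k$ to be an atom. So $x_k=a$ is the only solution. Going down from $j=k$, we
define
\begin{align}
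\Tr_{j,S}(x)&=\bigwedge_{u\in V_j}\exists x_j\,(\Name_u\wedge
x\sim^{S(u)}x_j)&&(3\le j\le k,\ S\subseteq V_j),\label{eq:tr}\\
\Name_v&=\In_j(x_j)\wedge\Tr_{j+1,v}(x_j)&&(3\le j<k,\ v\in V_j).
\label{eq:name}
\end{align}
By induction, $\Name_v$ has depth at most $k-j+1$ for $v\in V_j$, and
$\Tr_{j,S}$ has depth at most $k-j+2$.

\begin{claim}\label{cl:layers}
For $j=k-1,\dots,3$, the set $V_j^H$ can be identified with $V_j$ so that
traces on $V_{j+1}$ are preserved.
\end{claim}

\begin{subproof}
We use downward induction on $j$ and prove an additional assertion: in both
graphs, under a proper assignment to $x_3,\dots,x_{j-1}$, the only solution of
$\Name_v$ is $x_j=v$, for each $v\in V_j$. For $j=k$ this has just been
checked.

Suppose that the layers $V_{j+1},\dots,V_k$ have been dealt with. Under a
proper assignment to $x_3,\dots,x_j$, the formula $\Tr_{j+1,S}(x)$ then says
that $x$ has trace $S$ on $V_{j+1}$. Hence, in both graphs, the vertices of
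$V_j^K$ with trace $S$ are the solutions $x_j$ of
$$
\Cl_{V_j}(x_j)\wedge\exists x_3\Big(\In_3(x_3)\wedge\dots\wedge
\exists x_{j-1}\big(\In_{j-1}(x_{j-1})\wedge\Tr_{j+1,S}(x_j)\big)\dots\Big).
$$
(For $j=3$ none of the displayed quantifiers is present.) Here $\In_l$ lies
under $l-2$ quantifiers and $\Tr_{j+1,S}$ under $j-3$ quantifiers, so the depth
is at most $k-2$. Lemma~\ref{lm:one}, applied for all $S\subseteq V_{j+1}$,
gives the identification. The additional assertion now follows
from~\eqref{eq:name}.
\end{subproof}

Now the vertices in the top classes of $H$ also have labels and levels. Let
$C,C'$ be distinct top classes with $\{C,C'\}\ne\{Z_0,Z_1\}$. The
\emph{$C'$-profile} of $w\in C^K$ is the set of triples
$$
\Pi(w)=\big\{(\mbox{label of }w,\ \mbox{label of }w',\ e):
w'\in(C')^K,\ e\in\{0,1\},\ w\sim^ew'\big\}.
$$

\begin{claim}\label{cl:profile}
For each $w\in C^H$ there is $v\in C^G$ with $\Pi(w)\subseteq\Pi(v)$. The same
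holds with $G$ and $H$ interchanged.
\end{claim}

\begin{subproof}
We save one quantifier by using two parameters $y\in C^K$ and $y'\in(C')^K$.
Replace~\eqref{eq:atom} by the quantifier-free formula
$$
\Name'_a=\bigwedge_{l=3}^{k-2}x_l\sim^{a_l}x_k\ \wedge\
y\sim^{\beta_C(a)}x_k\ \wedge\ y'\sim^{\beta_{C'}(a)}x_k,
$$
and build $\Tr'_{j,S}$ and $\Name'_v$ from it by~\eqref{eq:tr}
and~\eqref{eq:name}. The depth bounds drop by one, so $\Tr'_{3,S}$ has depth at
most $k-2$.

The bits $\beta_C(a)$ and $\beta_{C'}(a)$ determine $a_1$ and $a_2$. Hence,
under a proper assignment, the solutions of $\Name'_a$ are $a$ and its mate.
Let $v\in V_{k-1}$. Clearly $v$ satisfies $\Name'_v$. Any solution $u$ lies in
$V_{k-1}$ and splits every pair that $v$ splits. As $u$ and $v$ split equally
many pairs, they split the same pairs, and they agree on these by the
definition of $V_{k-1}$. On every other pair they agree because $u$ satisfies
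$\Name'_v$. Thus $u=v$.

It follows by downward induction, as in Claim~\ref{cl:layers}, that $\Name'_v$
has the unique solution $v$ for all $v\in V_j$ with $3\le j<k$. So
$\Tr'_{3,S}(x)$ says that $x$ has trace $S$ on $V_3$. View labels as subsets of
$V_3$. The sentence
$$
\exists y\Big(\Cl_C(y)\wedge\bigwedge_{(S,S',e)\in\Pi(w)}\exists y'
\big(\Cl_{C'}(y')\wedge\Tr'_{3,S}(y)\wedge\Tr'_{3,S'}(y')\wedge
y\sim^ey'\big)\Big)
$$
has depth at most $k$. It is true on the graph containing $w$, hence on the
other graph.
\end{subproof}

By Claim~\ref{cl:profile}, the same triples occur in profiles in $G$ and in
$H$. So each top class carries the same set of labels in both graphs, and the
edges between nodes and links of $H$ are given by Item~6. Also, a node of $H$
of level $0$ is adjacent to all of $Y^H$, and a node of level $1$ to all of
$X^H$.

Two links of $H$ of the same level $\ell$ would have a common neighbor, namely
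any node of level $\ell$. This contradicts the shallow statement that no node
has two neighbors in the same class $Z_e$. Thus the links of $H$ are identified
with those of $G$.

For nodes $u,v$ of $K$, write $u\to v$, and call $v$ a \emph{child} of $u$, if
$u\sim v$ and the level of $v$ exceeds that of $u$ by one. In both graphs this
means that $u\sim v$ and that one of the following holds:
\begin{itemize}
\item $u\in X^K$, $v\in Y^K$, and they have a common neighbor in $Z_0^K$;
\item $u\in Y^K$, $v\in X^K$, and they have a common neighbor in $Z_1^K$.
\end{itemize}
This condition is existential and costs one quantifier. In $G$ the arrows are
$\xi_s\to\eta_s$ and $\eta_s\to\xi_{s0},\xi_{s1}$. So the following statements
hold in $G$. They are shallow, and therefore hold in $H$.
\begin{enumerate}
\item[(A)] Every node has at most one parent. A node in $X$ has at most one
child, and a node in $Y$ has at most two.
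\item[(B)] If a node $u$ has two distinct grandchildren $u',u''$, then a node
is adjacent to $u$ if and only if it is adjacent to at least one of $u',u''$.
\end{enumerate}

\begin{claim}\label{cl:nodes}
For every $i\ge1$, the nodes of $H$ of level at most $i$ can be identified with
those of $G$ so that labels and adjacency are preserved.
\end{claim}

\begin{subproof}
Levels $0$ and $1$ are non-empty in $H$, and every node of level $1$ is a child
of every node of level $0$. By~(A), each of these levels has just one node.
This settles $i=1$.

Assume the claim for $i$, and let $w$ be a node of $H$ of level $i+1$. We use
profiles with respect to the opposite class of nodes. By
Claim~\ref{cl:profile}, there is a node $v$ of $G$ with
$\Pi(w)\subseteq\Pi(v)$. In particular, $v$ has the same label as $w$. For each
$j\le i$ with $j\equiv i\pmod2$, exactly one node $v_j$ of level $j$ is
adjacent to $v$, and $v_{j+2}$ is a grandchild of $v_j$ whenever $j+2\le i$.

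We show by induction on $j$ that $v_j$ is also the only node of level $j$
adjacent to $w$. For $j\le1$ this is already known. Suppose that it is true for
some $j\le i-2$. Every node of level $j+2$ is one of the two grandchildren of a
node of level $j$. By~(B), the nodes of level $j+2$ adjacent to $w$ form a
non-empty set of grandchildren of $v_j$. The two grandchildren have different
labels, and the inclusion $\Pi(w)\subseteq\Pi(v)$ allows only the label of
$v_{j+2}$. This completes the inner induction.

Thus $w$ and $v$ are adjacent to the same nodes of lower levels. A node $\xi_s$
or $\eta_s$ of $G$ is determined by its label and the labels of the lower nodes
adjacent to it, since these spell out $s$. So $v$ is unique, and we denote it
by $f(w)$.

Let $v$ be any node of $G$ of level $i+1$. Claim~\ref{cl:profile} gives $w$
with $\Pi(v)\subseteq\Pi(w)\subseteq\Pi(f(w))$. Then $v$ and $f(w)$ spell out
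the same string, so $f$ is onto. Finally, the parent $u$ of $v$ has in $G$ as
many children as~(A) allows. All their preimages under $f$ are children of $u$
in $H$. By~(A), each of them has exactly one preimage. So $f$ is a bijection
and extends the identification to level $i+1$.
\end{subproof}

Every class of $H$ has now been identified with the corresponding class of $G$.
Edges in Items~1 and~2 of the list, and all pairs of classes spanning no edge,
are covered by shallow statements. Item~3 is covered by Claim~\ref{cl:layers},
Item~4 by Claim~\ref{cl:atoms}, Items~5 and~6 by the preservation of labels,
and Item~7 by Claim~\ref{cl:nodes}. Hence $H\cong G$.
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Part~1 of Theorem~\ref{th:threshold}]
Let $\mu=|V_{k-1}|$. We have $2^{k-2}(1-r^32^{-r})\le m<2^{k-2}$ and
$2^{k-2}\log3=2^{k-\gamma}$. For large $k$ it follows that
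$$
\log(\mu-3)\ge m\log3-k\ge2^{k-\gamma}(1-r^32^{-r})-k\ge2^{k-\gamma-\eps_k}.
$$
Since $|V_3|=\tower(k-4,\mu)$, we have $|V_3|-3\ge\tower(k-4,\mu-3)$, and so
\begin{equation}\label{eq:h0}
h_0-1\ge2^{|V_3|-3}\ge\tower(k-1,k-\gamma-\eps_k).
\end{equation}
Put $N_k=\tower(k,k-\gamma-\eps_k)$.

The order of $G(k,T,d)$ is $B+d+2|T|+2h+1$, where $B=r+2+\sum_{j=3}^k|V_j|$.
Start with the tree of height $1$ and grow it, two strings at a time, into the
complete tree of height $h_0$. Each step increases $2|T|+2h$ by $4$ or $6$. The
last tree has more than $2^{h_0}\ge N_k$ strings. Varying $d\in[1,6]$, we
obtain all orders from $B+10$ to $N_k$. Moreover, $\mu\le\tower(2,k-1)$ gives
$$
B+10\le2|V_3|\le\tower(k-2,k)\le N_{k-1}.
$$
By Lemma~\ref{lm:main}, there is $k_0$ such that $q_0(n)\le k$ whenever $k>k_0$
and $N_{k-1}<n\le N_k$. For $n\le N_{k_0}$, the function $q_0(n)$ is bounded by
a constant. Hence, once $k$ is large enough, $q_0(n)\le k$ for all $n\le N_k$.
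\end{proof}

\section{Lower Bound: Proof of Part~2 of Theorem~\ref{th:threshold}}

In this section $k\ge3$ is arbitrary. Put
$$
M=2^k\,3^{2^{k-2}}\qquad\mbox{and}\qquad
g_j=\tower(k-1-j,2M)\quad(0\le j\le k-1).
$$

\begin{lemma}\label{lm:values}
The extensions of a given $(k-2)$-tuple take at most $M$ values. For
$j\le k-2$, the $j$-tuples of all graphs together take at most $g_j$ values.
\end{lemma}

\begin{proof}
Let $\bar u$ be a $(k-2)$-tuple with atomic type $\tau$. Let
$R\subseteq\{0,1\}^{k-2}$ be the set of adjacency vectors to $\bar u$ of the
vertices outside $\bar u$. Given $\tau$ and $R$, the value of $(\bar u,v)$ is
determined by the following data.
\begin{itemize}
\item The atomic type of $(\bar u,v)$. There are at most
$2^{k-2}+k-2\le2^{k-1}$ options.
\item For each $\rho\in R$, the set of those $e\in\{0,1\}$ for which some
vertex $w$ outside $(\bar u,v)$ has vector $\rho$ and satisfies $w\sim^ev$.
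This set is non-empty, except possibly when $\rho$ is the vector of $v$ itself.
\end{itemize}
So the value belongs to a list that depends only on $\tau$ and $R$ and has at
most $2^{k-1}\cdot\frac43\cdot3^{|R|}\le M$ members. The value of $\bar u$ is
determined by $\tau$, $R$, and a subset of this list. Hence the $(k-2)$-tuples
take at most
$$
3^{\binom{k-2}2}\,2^{2^{k-2}}\,2^M\le2^{2M}=g_{k-2}
$$
values. The bounds for smaller $j$ follow from $g_{j-1}=2^{g_j}$.
\end{proof}

\begin{lemma}\label{lm:order}
Suppose that $G$ is defined by a sentence $\Phi$ of depth at most $k$ in which
only atomic formulas are negated and no $\exists$ lies in the scope of
a~$\forall$. Then
$$
v(G)\le\tower(k-1,\,2^{k-\gamma}+k+2).
$$
\end{lemma}

\begin{proof}
Select the empty tuple. For each selected tuple of length less than $k$, select
one extension of each value taken by its extensions. Let $W$ be the set of all
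entries of the selected tuples.

Let $\Psi$ be a formula of depth at most $k-j$ that obeys the same syntactic
restrictions as $\Phi$. We claim that if a selected $j$-tuple satisfies $\Psi$
in $G$, then it does so in the induced subgraph $G[W]$. Use induction on
$\Psi$. Literals, conjunctions, and disjunctions are immediate. If $\Psi$
begins with $\forall$, it contains no $\exists$ and so passes to induced
subgraphs. If it begins with $\exists$, the extension by a witness can be
replaced by a selected extension of the same value. Thus $G[W]$ satisfies
$\Phi$, which forces $W=V(G)$.

Let $w_j$ be the largest number of selected tuples that begin with a given
selected $j$-tuple, counting that tuple too. Then $w_{k-1}\le1+2^k\le M$. By
Lemma~\ref{lm:values}, $w_{k-2}\le1+M^2\le g_{k-1}^2$, and inductively
$$
w_{j-1}\le1+g_jw_j\le1+g_jg_{j+1}^2\le g_j^2\qquad(1\le j\le k-2).
$$
Each vertex of $W$ is the last entry of a selected tuple. Therefore
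$$
v(G)\le w_0\le\tower(k-2,2M)^2\le\tower(k-2,4M).
$$
It remains to note that $\log(4M)=2^{k-\gamma}+k+2$.
\end{proof}

Lemma~\ref{lm:order} applies to every $0$-alternating sentence. Since
$2^{k-\gamma}+k+2<2^{k-\gamma+\eps_k}$ for large $k$, Part~2 of
Theorem~\ref{th:threshold} follows.

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:count}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $L=\log^*n$ and $t=\log^*L$. The upper bound in~\eqref{eq:all} has
already been proved.

For the lower bound, let $k=q_0(n)$. We have $k\ge2$, as sentences of depth $1$
cannot tell any two graphs apart. If $k\le3$, then Lemma~\ref{lm:order} with
depth $3$ gives $n\le\tower(2,16)=\tower(5)$. So $L\le5$ and $L-t\le2\le k$. If
$k\ge4$, then $2^{k-\gamma}+k+2\le2^k$, and Lemma~\ref{lm:order} gives
$n\le\tower(k,k)$. Hence $L\le k+\log^*k$. Either $k>L$, or $\log^*k\le t$. In
both cases $k\ge L-t$.

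Next, let $n$ be large and $k=L-t+2$. We have
$L>\tower(t-1)\ge\tower(t-2)+t$, and so
$$
n\le\tower(L)=\tower(k,\tower(t-2))\le\tower(k,k-2).
$$
Part~1 of Theorem~\ref{th:threshold} gives $q_0(n)\le k$, which
is~\eqref{eq:large}.

To see that the bounds are attained, let $t$ be large. If $L=\tower(t)$ and
$n=\tower(L-1)+1$, then for $k=L-t$ we have
$$
n=\tower(k,\tower(t-1))+1\le\tower(k,k-2).
$$
Thus $q_0(n)=L-t$. If $L=\tower(t-1)+1$ and $n=\tower(L)$, then for $k=L-t+1$
we have $n=\tower(k,L-1)\ge\tower(k,k)$. By Part~2 of
Theorem~\ref{th:threshold} and~\eqref{eq:large}, $q_0(n)=L-t+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
The isomorphism type of a graph with $D_0(G)\le k$ is a class by itself. By
Lemma~\ref{lm:values}, the number of classes is at most
$g_0\le\tower(k+1,k-\gamma+\eps_k)$ for large $k$.

For the other direction, consider an isomorphism from $G(k,T,1)$ to
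$G(k,T',1)$. By Claim~\ref{cl:classes}, it maps each of the sets
$V_j,X,Y,Z_0,Z_1$ to its counterpart. Hence it fixes every atom, and then every
vertex of $V_{k-1},\dots,V_3$ in turn. So it preserves labels. The labels of
the nodes and of their neighbors spell out the strings of the tree, whence
$T=T'$.

Take the complete tree of height $h_0-1$ and give two children to each member
of an arbitrary set of its leaves. This produces $2^{2^{h_0-1}}$ trees. By
Lemma~\ref{lm:main} and~\eqref{eq:h0}, there are at least
$\tower(k+1,k-\gamma-\eps_k)$ non-isomorphic graphs with $D_0(G)\le k$.
\end{proof}

\end{document}
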